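\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{introthm}{Theorem}
\newcommand{\KK}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
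\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\plangle}{\mathopen{(\!\langle}}
\newcommand{\prangle}{\mathclose{\rangle\!)}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\sh}{\mathbin{\#}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Smooth nc varieties are unirational]{Smooth Non-Commutative Varieties Are Unirational: Rational Parametrization Around a Matrix Centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a finitely generated formally smooth algebra over a field of characteristic zero. We prove that every component of the variety of matrix points of $\cA$ can be parametrized by matrices of non-commutative rational functions, in a way that preserves the generic rank of every matrix over $\cA$. This leads to an analogue of the Stallings--Swan theorem: a finitely generated skew field of finite cohomological dimension embeds into a matrix ring over the free skew field if and only if its dimension is at most one and all of its finitely generated subalgebras have matrix points. We also show that $\cA$ embeds into a matrix ring over the free algebra in two variables if and only if it is residually finite dimensional. Finally, the components of the representation varieties of $\cA$ have rationally connected fibrations over bases whose dimensions are bounded independently of the size of the matrices.
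\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The free skew field $\KK\plangle z_1,\ldots,z_r\prangle$ consists of the non-commutative (nc, for short) rational functions in $r$ variables \cite{Co95,Co06,KV}. Its individual elements are well understood. Each of them has a unique minimal realization around any matrix point of its domain \cite{PV1}, and Porat and Vinnikov \cite{PV2} proved that the pencil of this realization determines the domain exactly.

Much less is known about what can be \emph{built} from these functions. Which systems of nc polynomial equations have a general solution given by matrices of nc rational functions? Which skew fields can be realized by such matrices? The answer cannot be ``only the free ones''. Invariants of finite linear groups do form free skew fields \cite{KPPV,DV}, but Derksen and Vol\v{c}i\v{c} \cite{DV} found a non-free skew subfield of a free skew field, and thereby settled the free L\"uroth problem in the negative.

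Group theory suggests looking for a homological answer. By the theorem of Stallings and Swan \cite{St,Sw}, a group is free if and only if its cohomological dimension is at most one. Algebras of Hochschild cohomological dimension at most one were studied by Schelter \cite{Sche} and by Cuntz and Quillen \cite{CQ}. They are called formally smooth or quasi-free; we call them \textbf{smooth}. They are the coordinate rings of the smooth nc varieties of Kontsevich and Rosenberg \cite{KR}. Examples include path algebras of quivers, coordinate rings of smooth affine curves, group algebras of virtually free groups, and free products and universal localizations of these.

There is no classification of smooth algebras. Their representation varieties look locally like those of quivers, see \cite{LB}. The birational results closest to ours are those of Schofield for quivers \cite{Sc01} and of King and Schofield for vector bundles on curves \cite{KS}. They give more than unirationality, but their proofs use the particular category at hand. We do not know of an earlier parametrization or embedding theorem for an arbitrary smooth algebra. In this paper we show that, unlike in commutative geometry, smoothness alone forces unirationality.

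\medskip\noindent
\textbf{\underline{Outline and Main Results:}}
Throughout, $\KK$ is a field of characteristic zero. Section \ref{sec:prelim} fixes the terminology. In particular, a matrix point $Y$ of a smooth algebra $\cA$ determines an nc set $\cV$ of matrix points, the component of $Y$. Every matrix $M$ over $\cA$ has a generic rank $\rho_\cV(M)$ on $\cV$, normalized by the size of the points.

In Section \ref{sec:finite} we prove two finiteness results. A finitely generated smooth algebra is finitely presented, and the rank functions of its idempotent matrices span a finite dimensional space. In Section \ref{sec:param} we construct the parametrization.

\begin{introthm}[Theorem \ref{thm:param}, Corollary \ref{cor:expr}]
Let $\cA$ be a finitely generated smooth algebra and let $\cV$ be the component of a matrix point of $\cA$. There is a homomorphism
\[
\Phi:\cA\rightarrow \KK\plangle z_1,\ldots,z_r\prangle^{m\times m},
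\]
regular at $\ul0$ and with all of its values in $\cV$, such that $\rk\Phi(M)=m\,\rho_\cV(M)$ for every matrix $M$ over $\cA$. In particular, a nc rational identity holds on $\cV$ if and only if it holds at $\Phi$.
\end{introthm}

The mechanism is as follows. Smoothness implies that all tangent vectors come from derivations $\cA\to\cA\otimes\cA$. If we feed into such a derivation a rank one matrix that satisfies finitely many \emph{linear} orthogonality conditions, the resulting first order deformation is an exact solution of the equations. After moving the centre to a suitable matrix point, these deformations can be composed rationally, and they exhaust the tangent directions.

In Section \ref{sec:embed} we combine the two preceding sections and obtain the embedding theorems.

\begin{introthm}[Theorem \ref{thm:field}]\label{intro:field}
Let $\cE$ be a finitely generated skew field over $\KK$ of finite cohomological dimension. The following are equivalent:
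\begin{enumerate}
\item[1.] $\cE$ embeds into $\KK\plangle z_1,z_2\prangle^{m\times m}$ for some $m$.
\item[2.] $\cd\cE\le1$, and every finitely generated subalgebra of $\cE$ has a matrix point.
\end{enumerate}
\end{introthm}

\begin{introthm}[Theorem \ref{thm:algebra}]
A finitely generated smooth algebra embeds into $\KK\langle z_1,z_2\rangle^{m\times m}$ for some $m$ if and only if it is residually finite dimensional.
\end{introthm}

Two questions about Theorem \ref{intro:field} are left open. We do not know whether the existence of matrix points already follows from $\cd\cE\le1$. Nor do we know whether the finiteness of $\cd\cE$ follows from condition 1; see however Remark \ref{rem:vcd}.

In Section \ref{sec:levels} we return to matrices of a fixed size. By the Abel--Jacobi theorem, high symmetric powers of a curve are fibred in projective spaces over one fixed variety. A weaker form of this holds for all smooth algebras.

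\begin{introthm}[Theorem \ref{thm:mrc}]
For every finitely generated smooth algebra $\cA$ there is a constant $\gamma$ such that, for all $n$, the maximal rationally connected quotient of every component of $\Rep_n(\cA)$ has dimension at most $\gamma$.
\end{introthm}

Several ingredients have a history. Double derivations are the vector fields of nc geometry in \cite{CBEG,VdB}. Our lines are analogous to the Hecke curves of Narasimhan and Ramanan \cite{NR}. Lemma \ref{lem:versal} is standard deformation theory. Proposition \ref{prop:factor} is modelled on Schofield's projective rank functions \cite{Sc85} and on Crawley-Boevey's formula for generic ranks over quivers \cite{CB}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations:}
$\Kb$ is an algebraic closure of $\KK$. Algebras and homomorphisms are unital and over $\KK$, and $\otimes=\otimes_\KK$. The rank of a matrix $M$ over a skew field is $\rk M$. A homomorphism $\Psi:\cA\to\cR^{m\times m}$ is applied to matrices entrywise, so that $\Psi(M)$ is a block matrix.

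We view $\cA\otimes\cA$ as a bimodule by $a(b\otimes c)a'=ab\otimes ca'$. For an element $v$ of an $\cA$-bimodule we put
\[
(b\otimes c)\sh v:=bvc.
\]
If $\delta:\cA\to\cA\otimes\cA$ is a derivation, we write $\delta(a)=\delta'(a)\otimes\delta''(a)$ and suppress the summation.

\subsection{NC rational functions}
Let $\cD=\cD_{\ul z}=\KK\plangle\ul z\prangle$, where $\ul z=(z_1,\ldots,z_r)$. A square matrix over $\KK\langle\ul z\rangle$ is \textbf{full} if it is invertible over $\cD$. We use the following standard facts, see \cite{Co95,Co06} for (F1) and \cite{KV,PV2} for (F2) and (F3).
\begin{enumerate}
\item[(F1)] A homomorphism from $\KK\langle\ul z\rangle$ to any algebra that makes all full matrices invertible extends to $\cD$. If $r\ge2$, the centre of $\cD$ is $\KK$.
\item[(F2)] Let $H$ be a matrix over $\cD$. The tuples $\ul Z\in(\Kb^{n\times n})^r$ at which its entries are regular form a Zariski open set, on which $\rk H(\ul Z)\le n\rk H$. For all sufficiently divisible $n$, equality holds on a non-empty open set. Evaluation at $\ul Z$ is a homomorphism on the algebra of functions regular at $\ul Z$.
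\item[(F3)] The functions regular at $\ul 0$ form the algebra $\cO\subseteq\KK\llangle\ul z\rrangle$ of rational power series. A square matrix over $\cO$ is invertible over $\cO$ if and only if its value at $\ul 0$ is invertible.
\end{enumerate}
If $\cL',\cL$ are skew fields, any homomorphism $\cL'\to\cL^{m\times m}$ multiplies ranks by $m$, since every matrix over $\cL'$ is equivalent to $I\oplus0$.

\begin{lemma}\label{lem:honest}
Each of the following substitutions extends to the corresponding free skew field:
\begin{enumerate}
\item[1.] $t_l\mapsto C_l:=\begin{bmatrix}0&z_l\\ z_l'&0\end{bmatrix}\in\cD_{\ul z,\ul z'}^{2\times2}$;
\item[2.] $t_l\mapsto z_1^lz_2z_1^{-l}\in\KK\plangle z_1,z_2\prangle$;
\item[3.] $z_l\mapsto\varepsilon z_l\in\cD_{\ul z}((\varepsilon))$, where $\varepsilon$ is central.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a full matrix in $r$ variables, and let $\ul T$ be a generic tuple of matrices of a sufficiently divisible size. By (F1) it suffices to show that the image of $P$ is invertible. In the first two cases we check this at one point.

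1. At $\ul z=\ul z'=\ul T$ the image is similar to $P(\ul T)\oplus P(-\ul T)$.

2. Take $z_2=T_1\oplus\cdots\oplus T_r$ and let $z_1$ permute the $r$ blocks cyclically. The image is the direct sum of the values of $P$ at the cyclic shifts of $\ul T$.

3. If $P(\varepsilon\ul z)$ were singular, it would annihilate a column over $\cD_{\ul z}[\varepsilon]$ that is not divisible by $\varepsilon-1$. Putting $\varepsilon=1$ gives a contradiction.
\end{proof}

\subsection{Smooth algebras}
The \textbf{cohomological dimension} $\cd\cA$ is the projective dimension of $\cA$ over $\cA^e=\cA\otimes\cA^{op}$. Let $\Omega_\cA$ be the kernel of the multiplication $\cA\otimes\cA\to\cA$. The map $a\mapsto a\otimes1-1\otimes a$ into $\Omega_\cA$ is the universal derivation.

\begin{definition}
An algebra $\cA$ is \textbf{smooth} if $\cd\cA\le1$, i.e., if $\Omega_\cA$ is a projective bimodule.
\end{definition}

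Equivalently, every homomorphism $\cA\to\cR/\mathfrak n$ with $\mathfrak n^2=0$ lifts to $\cR$, see \cite{Sche,CQ}. By (F1), the free skew field is smooth.

Suppose that $y_1,\ldots,y_d$ generate $\cA$, either as an algebra or as a skew field. Then the elements $y_j\otimes1-1\otimes y_j$ generate $\Omega_\cA$, which gives a surjection $(\cA\otimes\cA)^d\to\Omega_\cA$. It splits if and only if $\cA$ is smooth. Hence smoothness is equivalent to the existence of derivations $\delta_1,\ldots,\delta_d:\cA\to\cA\otimes\cA$ with
\begin{equation}\label{eq:basic}
a\otimes1-1\otimes a=\sum_{j=1}^d\big(\delta_j'(a)y_j\otimes\delta_j''(a)-\delta_j'(a)\otimes y_j\delta_j''(a)\big),\qquad a\in\cA.
\end{equation}
In that case every derivation $\xi$ from $\cA$ to a bimodule satisfies
\begin{equation}\label{eq:der}
\xi(a)=\sum_{j=1}^d\delta_j(a)\sh\xi(y_j).
\end{equation}

From now on $\cA$ is a smooth algebra, generated as an algebra by $y_1,\ldots,y_d$, and the $\delta_j$ are fixed. Let $\cA_n$ be the span of the products of at most $n$ generators. We fix $c\ge1$ such that $\delta_j(y_i)\in\cA_c\otimes\cA_c$ for all $i,j$.

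\subsection{NC varieties and their components}
Let $\Rep_n(\cA)$ be the variety of homomorphisms $\cA\to\Kb^{n\times n}$. A \textbf{matrix point} of $\cA$ is a homomorphism $\cA\to\KK^{n\times n}$ with $n\ge1$. An algebra is \textbf{residually finite dimensional} if its matrix points separate its elements. By the lifting property the scheme $\Rep_n(\cA)$ is smooth, so its connected components are irreducible.

\begin{definition}
Let $Y$ be a matrix point of size $s$, and let $\cV_n$ be the component of $\Rep_{sn}(\cA)$ that contains $Y\otimes I_n$. We call $\cV=\coprod_n\cV_n$ the \textbf{component} of $Y$. The \textbf{generic rank} of a matrix $M$ over $\cA$ is
\[
\rho_\cV(M):=\sup\Big\{\frac{\rk X(M)}{sn}:\ X\in\cV_n,\ n\ge1\Big\}.
\]
\end{definition}

The \textbf{values} of a homomorphism $\Psi:\cA\to\cD^{m\times m}$ are the representations $a\mapsto\Psi(a)(\ul Z)$, where all the $\Psi(y_i)$ are regular at $\ul Z$.

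\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[1.] $\cV$ is closed under similarities and direct sums. It contains every block triangular representation whose diagonal blocks lie in $\cV$.
\item[2.] Every $X\in\cV$ is, over $\Kb$, a direct summand of a matrix point in $\cV$.
\item[3.] If $e$ is an idempotent matrix over $\cA$, then $\rho_\cV(e)=\rk Y(e)/s$.
\item[4.] If the value at $\ul0$ of $\Psi:\cA\to\cO^{m\times m}$ lies in $\cV$, then all values of $\Psi$ lie in $\cV$, and $\rk\Psi(M)\le m\,\rho_\cV(M)$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The varieties $GL_{sn}$ and $\cV_n\times\cV_{n'}$ are connected, and an off-diagonal block can be scaled to zero.

2. $\cV_n$ is stable under the Galois group. Restriction of scalars turns $X$ into a matrix point that is similar to the direct sum of conjugates of $X$.

3. The rank of an idempotent is locally constant.

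4. On each level the domain of $\Psi$ is a Zariski open subset of an affine space and contains $\ul0$. Its image is thus connected and meets $\cV$. The inequality follows from (F2).
\end{proof}

In particular, replacing the centre $Y$ by another matrix point of $\cV$ only discards some levels of $\cV$, and does not change $\rho_\cV$.

\section{Finiteness Properties of Smooth Algebras}\label{sec:finite}

\begin{proposition}\label{prop:fp}
A finitely generated smooth algebra is finitely presented.
\end{proposition}

\begin{proof}
Write $\cA=\cF/\cI$, where $\cF=\KK\langle x_1,\ldots,x_d\rangle$ and $x_j\mapsto y_j$. The identity of $\cA$ lifts to a homomorphism $\cA\to\cF/\cI^2$, say $y_j\mapsto x_j+f_j$ with $f_j\in\cI$. Let $N\ge1$ bound the degrees of the $f_j$. We show that $\cI$ is generated by its elements of degree at most $N$.

Order the words by length and then lexicographically. For every leading word $\alpha$ of an element of $\cI$ such that no proper prefix of $\alpha$ is also such a leading word, choose $g_\alpha\in\cI$ with leading word $\alpha$. The $g_\alpha$ generate $\cI$ as a right ideal, so $\cI^2=\sum g_\alpha\cI$. The non-zero terms of a sum $\sum g_\alpha h_\alpha$ have distinct leading words. Hence the degree of the sum is $\max(\deg g_\alpha+\deg h_\alpha)$.

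Let $q\in\cI$ have degree $n>N$. Then $q(\ul x+\ul f)\in\cI^2$. Expanding, we get $q+q_1\in\cI^2$, where $q_1$ collects the terms in which exactly one letter $x_j$ was replaced by $f_j$. As $\deg(q+q_1)\le n+N$, we have
\[
q=-q_1+\sum g_\alpha h_\alpha,\qquad h_\alpha\in\cI,\qquad \deg g_\alpha+\deg h_\alpha\le n+N<2n.
\]
Every product on the right has a factor from $\cI$ of degree less than $n$, and $q_1$ lies in the ideal generated by the $f_j$. Induction on $n$ ends the proof.
\end{proof}

Next we write down an explicit splitting for modules of relations. Let $W$ be a left $\cA$-module with generators $v_1,\ldots,v_q$. Let $\cK$ be the kernel of the map $\cA^{1\times q}\to W$, $\ul a\mapsto\sum a_lv_l$, and let $\lambda:W\to\cA^{1\times q}$ be a $\KK$-linear section of this map. For $1\le j\le d$ define
\begin{align*}
\sigma_j&:\cK\to\cA\otimes W,&\sigma_j(\ul a)&=\textstyle\sum_l\delta_j'(a_l)\otimes\delta_j''(a_l)v_l,\\
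\tau_j&:\cA\otimes W\to\cK,&\tau_j(b\otimes v)&=b\big(y_j\lambda(v)-\lambda(y_jv)\big),\\
\tau_0&:\cA^{1\times q}\to\cK,&\tau_0(\ul a)&=\ul a-\textstyle\sum_la_l\lambda(v_l).
\end{align*}
Here $\cA\otimes W$ is a free module, with $\cA$ acting on the first factor.

\begin{lemma}\label{lem:split}
These maps are $\cA$-linear, and $\tau_0|_\cK+\sum_{j=1}^d\tau_j\sigma_j$ is the identity of $\cK$. In particular, $\cK$ is projective.
\end{lemma}

\begin{proof}
Linearity is clear except for $\sigma_j$. For $\ul a\in\cK$ the Leibniz rule gives
\[
\sigma_j(b\ul a)=b\sigma_j(\ul a)+\delta_j'(b)\otimes\delta_j''(b)\sum_la_lv_l=b\sigma_j(\ul a).
\]
Now apply the map $b\otimes b'\mapsto b\lambda(b'v_l)$ to \eqref{eq:basic} with $a=a_l$, and sum over $l$. We obtain
\[
\sum_j\tau_j\sigma_j(\ul a)=\sum_l\big(a_l\lambda(v_l)-\lambda(a_lv_l)\big)=\sum_la_l\lambda(v_l)=\ul a-\tau_0(\ul a).\qedhere
\]
\end{proof}

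For a matrix point $X$ of size $n$ and an idempotent matrix $e$ over $\cA$, put $\hat e(X):=\rk X(e)/n$.

\begin{proposition}\label{prop:base}
For every idempotent matrix $e$ over $\cA$ there is $a\in\cA_{2c}$ such that $\rk X(e)=\tr X(a)$ for all matrix points $X$. Consequently, the functions $\hat e$ span a finite dimensional vector space over $\KK$.
\end{proposition}

\begin{proof}
Let $W$ be the projective left module generated by the rows of $e$. It is generated by a finite dimensional subspace $U$, with relations in $\cA_k\otimes U$ for some $k\ge1$. Put $W_0=\cA_kU$ and $W_i=\cA_iW_0$, and let $\cK$ be the kernel of $\cA\otimes W_0\to W$.

We claim that $\cK$ is generated by the elements
\begin{equation}\label{eq:linrel}
y_i\otimes v-1\otimes y_iv,\qquad v\in\cA_{k-1}U,\quad 1\le i\le d.
\end{equation}
Modulo the submodule that they generate, $a\otimes u\equiv1\otimes au$ for $a\in\cA_k$ and $u\in U$. So the quotient of $\cA\otimes W_0$ by this submodule is generated by $U$ and satisfies the defining relations of $W$. This proves the claim.

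Apply Lemma \ref{lem:split} to a basis of $W_0$. Choose $\lambda$ so that $\lambda(v)=1\otimes v$ on $W_0$ and $\lambda(W_i)\subseteq\cA_i\otimes W_0$ for all $i$. Then $\tau_0=0$. Each $\sigma_j$ maps the generators \eqref{eq:linrel}, and hence all of $\cK$, into $\cA\otimes W_c$. We obtain maps
\[
\sigma:\cK\to(\cA\otimes W_c)^d,\qquad\tau:(\cA\otimes W_c)^d\to\cK,\qquad\tau\sigma=\mathrm{id}.
\]
For $v\in W_c$ we have $\tau_j(1\otimes v)\in\cA_{c+1}\otimes W_0$, while $\delta_i(\cA_{c+1})\subseteq\cA_{2c}\otimes\cA_{2c}$. Therefore, in a basis of $W_c^d$, the idempotent $\sigma\tau$ is a matrix $e'$ with entries in $\cA_{2c}$. Its image is isomorphic to $\cK$.

Since $W$ is projective, $W\oplus\cK\cong\cA\otimes W_0$. Thus for $X$ of size $n$,
\[
\rk X(e)=n\dim W_0-\rk X(e')=\tr X\Big(\dim W_0-\sum_ie'_{ii}\Big).\qedhere
\]
\end{proof}

\section{Rational Parametrization Around a Matrix Centre}\label{sec:param}

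\subsection{Exact deformations}
By Proposition \ref{prop:fp}, $\cA$ is defined by relations of degree at most some $N$. We put
\[
\cB:=\cA_{N+2c}.
\]
This space is finite dimensional, and does not depend on the size of the matrices.

\begin{lemma}\label{lem:move}
Let $\cR$ be an algebra, $X:\cA\to\cR$ a homomorphism, and $1\le j\le d$. Suppose that $Z\in\cR$ satisfies $ZX(b)Z=0$ for all $b\in\cB$. Then
\[
y_i\mapsto X(y_i)+X\big(\delta_j'(y_i)\big)\,Z\,X\big(\delta_j''(y_i)\big),\qquad 1\le i\le d,
\]
defines a homomorphism $\cA\to\cR$.
\end{lemma}

\begin{proof}
Substitute these elements into a defining relation $f$, and sort the terms by the number of occurrences of $Z$. The terms without $Z$ add up to $X(f(\ul y))=0$. By the Leibniz rule, those with one $Z$ add up to $\delta_j(f(\ul y))\sh Z=0$. Every other term contains a factor $ZX(b)Z$ with $b\in\cA_c\cA_N\cA_c=\cB$.
\end{proof}

We call this operation the \textbf{move} of $X$ along $(\delta_j,Z)$.

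\subsection{Formal coordinates}
Fix a matrix point $Y$ of size $s$, with component $\cV$. Let $\xi_1,\ldots,\xi_\nu$ be a basis of the space of derivations $\cA\to\KK^{s\times s}$, where $\cA$ acts through $Y$. Let $\ul t=(t_1,\ldots,t_\nu)$. The map $Y+\sum\xi_l\,t_l$ is a homomorphism modulo terms of order two. By smoothness it lifts, one order at a time, to a homomorphism
\[
\Theta:\cA\to\KK^{s\times s}\otimes\KK\llangle\ul t\rrangle.
\]

\begin{lemma}\label{lem:versal}
Let $\cR$ be $\Kb[[\varepsilon]]^{n\times n}$ or $\KK\llangle\ul z\rrangle^{n\times n}$, and let $\cR_i$ be the ideal of its elements of order at least $i$. Every homomorphism $X:\cA\to\KK^{s\times s}\otimes\cR$ with constant term $Y\otimes I_n$ has the form $X(a)=\Theta(a)(\ul T)$ for some $\ul T\in\cR_1^\nu$.
\end{lemma}

\begin{proof}
Suppose that $X\equiv\Theta(\ul T)$ modulo $\cR_i$; this holds for $i=1$ and $\ul T=\ul0$. Modulo $\cR_{i+1}$, the difference is a derivation with values in $\KK^{s\times s}\otimes(\cR_i/\cR_{i+1})$. As $\cA$ is finitely generated, it equals $\sum\xi_l\otimes U_l$ for some $U_l\in\cR_i$. Then $X\equiv\Theta(\ul T+\ul U)$ modulo $\cR_{i+1}$. The corrections converge.
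\end{proof}

\begin{lemma}\label{lem:theta}
Let $M$ be a matrix over $\cA$. The rank of $H:=\Theta(M)(\varepsilon\ul t)$ over the skew field $\cD_{\ul t}((\varepsilon))$ is at least $s\,\rho_\cV(M)$.
\end{lemma}

\begin{proof}
Let $X\in\cV_n$ and $k=\rk X(M)$. We have to show that $k\le n\rk H$.

Since $\cV_n$ is irreducible, there is a formal arc in $\cV_n$ that starts at $Y\otimes I_n$ and along which some $k\times k$ minor of $M$ is non-zero. By Lemma \ref{lem:versal}, the same minor of $\Theta(M)(\ul T)$ is a non-zero power series in the entries of the $n\times n$ matrices $T_l$. Choose $\ul T^0\in(\Kb^{n\times n})^\nu$ at which its lowest homogeneous part does not vanish. Then $\Theta(M)(\varepsilon\ul T^0)$ has rank at least $k$ over $\Kb((\varepsilon))$.

Let $H_L$ be the block Toeplitz matrix of multiplication by $H$ modulo $\varepsilon^L$. Its entries lie in $\KK\langle\ul t\rangle$. Over each of the rings $\cD_{\ul t}[[\varepsilon]]$ and $\Kb[[\varepsilon]]$, every matrix is equivalent to a diagonal one whose non-zero entries are powers of $\varepsilon$. Hence $\rk H_L\le L\rk H$, and $\rk H_L(\ul T^0)\ge Lk-k_0$ with $k_0$ independent of $L$. By (F2), $Lk-k_0\le nL\rk H$. Let $L\to\infty$.
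\end{proof}

\subsection{The parametrization}

\begin{theorem}\label{thm:param}
Let $\cA$ be a finitely generated smooth algebra and let $\cV$ be the component of a matrix point $Y$. There is a homomorphism $\Phi:\cA\to\cO^{m\times m}\subseteq\cD^{m\times m}$, in finitely many variables, such that all values of $\Phi$ lie in $\cV$ and
\[
\rk\Phi(M)=m\,\rho_\cV(M)
\]
for every matrix $M$ over $\cA$.
\end{theorem}

\begin{proof}
\underline{\textbf{Choice of the centre:}}
Let $\cJ$ be the ideal of the elements that vanish on $\cV$. Write $\cB=\cB_0\oplus(\cB\cap\cJ)$, and let $b_1,\ldots,b_\beta$ be a basis of $\cB_0$. Among all pairs of a matrix point $Y'\in\cV$ and a column $u$ over $\KK$, choose one for which $\{b\in\cB_0:Y'(b)u=0\}$ has the least dimension. Suppose this space contains some $b\ne0$. By Lemma \ref{lem:comp}, some matrix point in $\cV$ does not annihilate $b$, and a direct sum then lowers the dimension. So the space is zero.

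Replace $Y$ by $Y'$, and let $s$ be its size. Call $u\in\KK^s$ \emph{separating} if $Y(b_1)u,\ldots,Y(b_\beta)u$ are linearly independent. The separating columns form a non-empty Zariski open set, so they span $\KK^s$. By \eqref{eq:der}, we may therefore choose the basis of derivations in the form
\begin{equation}\label{eq:xi}
\xi_l(a)=\delta_{j_l}(a)\sh(u_lw_l),\qquad 1\le l\le\nu,
\end{equation}
where the columns $u_l$ are separating and $w_l\in\KK^{1\times s}$.

\underline{\textbf{Construction:}}
We start from the constant homomorphism $Y\oplus Y$. We perform one move for each $1\le l\le\nu$ and each $(p,q)\in\{(1,2),(2,1)\}$. The move introduces a new variable $\zeta$, which we name $z_l$ if $(p,q)=(1,2)$ and $z_l'$ otherwise.

Let $X:\cA\to\cO^{2s\times2s}$ be the homomorphism constructed so far; its value at $\ul0$ is $Y\oplus Y$. Let $u$ be the column with $u_l$ in block $p$ and zero in the other block. Let $w^0$ be the row with $w_l$ in block $q$ and zero in the other block. The matrix
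\[
G:=\begin{bmatrix}X(b_1)u&\cdots&X(b_\beta)u\end{bmatrix}\in\cO^{2s\times\beta}
\]
has independent columns at $\ul0$, and $w^0G(\ul0)=0$. Choose a constant matrix $\Lambda$ with $\Lambda G(\ul0)=I_\beta$. By (F3) we can define
\[
w:=w^0\big(I-G(\Lambda G)^{-1}\Lambda\big),\qquad Z:=u\,\zeta\,w.
\]
Then $wG=0$ and $w(\ul0)=w^0$. Moreover $X(\cJ)=0$ by Lemma \ref{lem:comp}. Hence $wX(b)u=0$, and so $ZX(b)Z=0$, for all $b\in\cB$.

Replace $X$ by its move along $(\delta_{j_l},Z)$. The constant term does not change, and the linear part gains the term $\xi_l\,\zeta$ in block $(p,q)$. After $2\nu$ moves we reach $\Phi:\cA\to\cO^{2s\times 2s}\cong\KK^{s\times s}\otimes\cO^{2\times2}$ with
\begin{equation}\label{eq:linear}
\Phi=Y\otimes I_2+\sum_{l=1}^\nu\xi_l\otimes C_l+(\text{terms of order}\ge2),
\end{equation}
where the $C_l$ are as in Lemma \ref{lem:honest}.

\underline{\textbf{Ranks:}}
Put $m=2s$ and $\cD=\cD_{\ul z,\ul z'}$. By Lemma \ref{lem:comp}, the values of $\Phi$ lie in $\cV$ and $\rk\Phi(M)\le m\,\rho_\cV(M)$. It remains to prove the opposite inequality.

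By Lemma \ref{lem:versal}, $\Phi=\Theta(\ul T)$, and by \eqref{eq:linear} the linear part of $T_l$ is $C_l$. Thus $T_l(\varepsilon\ul z,\varepsilon\ul z')=\varepsilon\wt T_l$, where $\wt T_l\in\cD[[\varepsilon]]^{2\times2}$ and $\wt T_l\equiv C_l$ modulo $\varepsilon$. By Lemma \ref{lem:honest}, the substitution $t_l\mapsto\wt T_l$ makes every full matrix invertible modulo $\varepsilon$, and hence invertible. So it extends to $\varphi:\cD_{\ul t}\to\cD[[\varepsilon]]^{2\times2}$, and then to
\[
\cD_{\ul t}((\varepsilon))\to\cD((\varepsilon))^{2\times2},\qquad\sum a_i\varepsilon^i\mapsto\sum\varphi(a_i)\varepsilon^i.
\]
This homomorphism sends $H=\Theta(M)(\varepsilon\ul t)$ to $\Theta(M)(\varepsilon\ul{\wt T})=\Phi(M)(\varepsilon\ul z,\varepsilon\ul z')$, so the latter has rank $2\rk H$. By the third part of Lemma \ref{lem:honest}, this is also the rank of $\Phi(M)$. Lemma \ref{lem:theta} gives $\rk\Phi(M)=2\rk H\ge2s\,\rho_\cV(M)$.
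\end{proof}

In other words, the nc rational functions on $\cV$ embed into $\cD^{m\times m}$:

\begin{cor}\label{cor:expr}
Let $R$ be a nc rational expression in $d$ variables. Then $R$ is defined at some point of $\cV$ if and only if it is defined at $\Phi(\ul y)$. In that case, $R$ vanishes at all points of $\cV$ where it is defined if and only if $R(\Phi(\ul y))=0$.
\end{cor}

\begin{proof}
There are a $p\times p$ polynomial matrix $M$, a row $\alpha$ and a column $\beta$ with the following property. In any stably finite algebra, $R$ is defined exactly where $M$ is invertible, and there $R=\alpha M^{-1}\beta$. They are built by the usual synthesis, where at an inversion we replace $M$ by $M\oplus M^+$, with
\begin{equation}\label{eq:border}
M^+:=\begin{bmatrix}M&\beta\\ \alpha&0\end{bmatrix}.
\end{equation}
Where $M$ is invertible, we have $\rk M^+=\rk M+\rk R$. Both assertions now follow from Theorem \ref{thm:param} and (F2), applied to $M$ and $M^+$.
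\end{proof}

\section{Embedding Theorems}\label{sec:embed}

\subsection{Generic ranks are determined by idempotents}
To embed a given skew field, we need one matrix centre at which infinitely many matrices have prescribed generic ranks. The next proposition reduces this to idempotents. By Proposition \ref{prop:base}, only finitely many conditions then remain.

\begin{proposition}\label{prop:factor}
Let $\cL$ be a skew field and let $\Psi:\cA\to\cL^{m\times m}$ be one of the following:
\begin{enumerate}
\item[(i)] the homomorphism $\Phi$ of Theorem \ref{thm:param};
\item[(ii)] an inclusion $\cA\subseteq\cL$ such that every $\delta_j$ extends to a derivation $\cL\to\cL\otimes\cL$.
\end{enumerate}
Then every matrix $M$ over $\cA$ can be written as $M=M_1eM_2$ over $\cA$, where $e$ is idempotent and $\rk\Psi(e)=\rk\Psi(M)$.
\end{proposition}

\begin{proof}
Let $V=\cL^{m\times1}$ and $V'=\cL^{1\times m}$. They are a left and a right $\cA$-module through $\Psi$.

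\underline{\textbf{Step 1:}}
Let $Q=(a_{il})$ be a matrix over $\cA$. Suppose that $w_i\in V'$ and $v_l\in V$ satisfy $wQ=0$ and $Qv=0$. We claim that for every $j$,
\begin{equation}\label{eq:stat}
\sum_{i,l}w_i\delta_j'(a_{il})\otimes\delta_j''(a_{il})v_l=0\quad\text{in }V'\otimes V.
\end{equation}
In case (ii), apply $\delta_j$ to $Qv=0$ and multiply on the left by $w$.

In case (i) we may add variables, so that the centre of $\cL=\cD$ is $\KK$. For $Z\in\cD^{m\times m}$ consider the homomorphism
\[
\Phi_Z(a)=\begin{bmatrix}\Phi(a)&\delta_j(a)\sh Z\\0&\Phi(a)\end{bmatrix}.
\]
Wherever $\Phi$ and $Z$ are regular, its values lie in $\cV$ by Lemma \ref{lem:comp}. Hence (F2) and Theorem \ref{thm:param} give $\rk\Phi_Z(Q)\le2m\,\rho_\cV(Q)=2\rk\Phi(Q)$. This forces the off-diagonal block to map the kernel of $\Phi(Q)$ into its image. That is,
\[
\sum_{i,l}w_i\delta_j'(a_{il})\,Z\,\delta_j''(a_{il})v_l=0.
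\]
Take for $Z$ a matrix with a single, arbitrary, non-zero entry. By the Artin--Whaples theorem, if $\sum f_k\zeta g_k=0$ for all $\zeta$ in a skew field with centre $\KK$, then $\sum f_k\otimes g_k=0$. This proves \eqref{eq:stat}.

\underline{\textbf{Step 2:}}
Let $M$ have $q$ columns, and let $v^1,\ldots,v^h$ be a basis of the right $\cL$-space $\{v\in V^q:Mv=0\}$. Let $\cK$ and $W$ be the kernel and the image of
\[
\cA^{1\times q}\to V^h,\qquad\ul a\mapsto(\ul av^1,\ldots,\ul av^h).
\]
The rows of $M$ lie in $\cK$. We claim that the natural map $V'\otimes_\cA\cK\to(V')^q$ is injective.

Let $\omega=\sum w_i\otimes\ul a_i$ lie in its kernel, and let $Q$ be the matrix with rows $\ul a_i$. Then $wQ=0$ and $Qv^k=0$ for all $k$. By \eqref{eq:stat}, $(1\otimes\sigma_j)\omega=0$ in $V'\otimes W\subseteq V'\otimes V^h$. Also $(1\otimes\tau_0|_\cK)\omega=0$, because this map factors through $(V')^q$. By Lemma \ref{lem:split}, $\omega=0$.

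The image of $V'\otimes_\cA\cK$ annihilates $v^1,\ldots,v^h$. Therefore
\[
\dim_\cL V'\otimes_\cA\cK\le mq-h=\rk\Psi(M).
\]

\underline{\textbf{Step 3:}}
By Lemma \ref{lem:split}, $\cK$ is projective, and so is every left ideal of $\cA$. By Albrecht's theorem \cite{Al}, a projective left module over a left semihereditary ring is a direct sum of finitely generated modules. So the rows of $M$ lie in a finitely generated direct summand $P$ of $\cK$. If $e$ is an idempotent matrix whose row module is isomorphic to $P$, then $M=M_1eM_2$, and
\[
\rk\Psi(M)\le\rk\Psi(e)=\dim_\cL V'\otimes_\cA P\le\rk\Psi(M).\qedhere
\]
\end{proof}

\subsection{Skew fields}

\begin{theorem}\label{thm:field}
Let $\cE$ be a finitely generated skew field over $\KK$ with $\cd\cE<\infty$. The following are equivalent:
\begin{enumerate}
\item[1.] $\cE$ embeds into $\KK\plangle z_1,z_2\prangle^{m\times m}$ for some $m$.
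\item[2.] $\cd\cE\le1$, and every finitely generated subalgebra of $\cE$ has a matrix point.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{\textbf{2$\Longrightarrow$1:}}
Let $y_1,\ldots,y_d$ generate $\cE$ as a skew field, and choose derivations $\delta_j$ of $\cE$ that satisfy \eqref{eq:basic}. Start from the algebra generated by the $y_i$ and successively adjoin finitely many inverses, until we get an algebra $\cA$ with $\delta_j(y_i)\in\cA\otimes\cA$ for all $i,j$. Since $\delta_j(a^{-1})=-a^{-1}\delta_j(a)a^{-1}$, we have $\delta_j(\cA)\subseteq\cA\otimes\cA$. Attach the zero derivation to each of the new generators. Then \eqref{eq:basic} holds in $\cA\otimes\cA$, so $\cA$ is a finitely generated smooth algebra. The inclusion $\cA\subseteq\cE$ is as in Proposition \ref{prop:factor}(ii). We write $\rk_\cE$ for the rank over $\cE$.

\emph{Choice of the centre.} Given finitely many idempotent matrices $e$ over $\cA$, there is a matrix point $X$ of $\cA$ with $\hat e(X)=\rk_\cE e$ for all of them. Indeed, each $e$ is conjugate over $\cE$ to $I\oplus0$. Adjoin to $\cA$ the entries of the conjugating matrices and of their inverses, and restrict a matrix point of the resulting algebra.

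By Proposition \ref{prop:base}, there are idempotents $e_1,\ldots,e_h$ such that $\hat e_1,\ldots,\hat e_h$ span all the functions $\hat e$. Choose $Y$ with $\hat e_i(Y)=\rk_\cE e_i$ for all $i$, and let $\cV$ be its component. Given any idempotent $e$, choose $X$ as above for $e_1,\ldots,e_h,e$. Each $\hat e_i$ has the same value at $X$ and at $Y$, hence so does $\hat e$. By Lemma \ref{lem:comp},
\begin{equation}\label{eq:state}
\rho_\cV(e)=\hat e(Y)=\hat e(X)=\rk_\cE e.
\end{equation}

\emph{Equality of ranks.} Let $\Phi:\cA\to\cD^{m\times m}$ be given by Theorem \ref{thm:param}, and let $M$ be a matrix over $\cA$. The factorization of Proposition \ref{prop:factor}(i), together with \eqref{eq:state}, gives
\[
\rk_\cE M\le\rk_\cE e=\rho_\cV(e)=\rho_\cV(M).
\]
The factorization of Proposition \ref{prop:factor}(ii) gives the opposite inequality in the same way. Thus
\begin{equation}\label{eq:ranks}
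\rk\Phi(M)=m\rk_\cE M\quad\text{for every matrix $M$ over $\cA$.}
\end{equation}

\emph{Extension to $\cE$.} Consider all pairs
\[
\big(\alpha M^{-1}\beta,\ \Phi(\alpha)\Phi(M)^{-1}\Phi(\beta)\big)\in\cE\times\cD^{m\times m},
\]
where $\alpha,M,\beta$ are a row, a square matrix and a column over $\cA$, and $M$ is invertible over $\cE$. They are well defined by \eqref{eq:ranks}. By the usual formulas for sums and products of realizations, they form a subalgebra containing the graph of $\Phi$.

Apply \eqref{eq:ranks} to the matrix $M^+$ of \eqref{eq:border}. It shows that one coordinate of a pair vanishes if and only if the other does. So the subalgebra is the graph of an injective homomorphism. If $\alpha M^{-1}\beta\ne0$, then $M^+$ is invertible over $\cE$, and $-(\alpha M^{-1}\beta)^{-1}$ is an entry of its inverse. Hence the domain of this homomorphism is a skew field containing $\cA$, i.e., it is $\cE$. Finally, $\cD$ embeds into $\KK\plangle z_1,z_2\prangle$ by Lemma \ref{lem:honest}.

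\underline{\textbf{1$\Longrightarrow$2:}}
Let $\cE\subseteq\cS:=\cD^{m\times m}$. Finitely many nc rational functions are regular at a common tuple of matrices over $\KK$. Evaluation there provides the matrix points.

The algebra $\cS$ is smooth, by the Morita invariance of $\cd$. For every module $W$ over $\cS^e=\cS\otimes\cS^{op}$ there is an exact sequence
\[
0\to\Omega_\cS\otimes_\cS W\to\cS\otimes W\to W\to0.
\]
The middle term is projective, since $\cS^{op}$ is semisimple. The left term is a direct summand of a sum of copies of the middle one. So $\cS^e$ has global dimension at most one.

Since $\cE$ is a skew field, $\cS^e$ is free over $\cE^e$ on each side, with a basis that contains $1$. Let $F$ be a free $\cE^e$-module. It is a direct summand of $F':=\cS^e\otimes_{\cE^e}F$, and for $n\ge2$,
\[
\Ext^n_{\cE^e}(\cE,F')=\Ext^n_{\cS^e}(\cS^e\otimes_{\cE^e}\cE,F')=0.
\]
Thus $\Ext^n_{\cE^e}(\cE,F)=0$ for $n\ge2$. For $n=\cd\cE$ the functor $\Ext^n_{\cE^e}(\cE,-)$ is right exact and non-zero, so it is non-zero on some free module. Therefore $\cd\cE\le1$.
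\end{proof}

\begin{remark}\label{rem:vcd}
The assumption $\cd\cE<\infty$ was used only in the last two sentences. Without it, the proof shows that every skew subfield $\cE$ of $\cD^{m\times m}$ has vanishing Hochschild cohomology $H^n(\cE,\cE\otimes\cE)$ for all $n\ge2$.
\end{remark}

\subsection{Algebras}
If we only ask for injectivity, the inverses in the construction can be traded for additional copies of the centre.

\begin{theorem}\label{thm:algebra}
A finitely generated smooth algebra $\cA\neq0$ embeds into $\KK\langle z_1,z_2\rangle^{m\times m}$ for some $m$ if and only if it is residually finite dimensional.
\end{theorem}

\begin{proof}
The condition is necessary, since a non-zero nc polynomial is non-zero at some tuple of matrices. Suppose that it holds.

\underline{\textbf{A faithful component:}}
By Proposition \ref{prop:base}, there are matrix points $X_1,\ldots,X_h$ such that any $\hat e$ that vanishes at all of them vanishes identically. Choose a matrix point $Y$, of size $s$, that has the $X_i$ as direct summands and admits a column $u_*$ for which $b\mapsto Y(b)u_*$ is injective on $\cB$. This is possible because $\cB$ is finite dimensional. Let $\cV$ be the component of $Y$.

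Let $a\in\cA$ with $\rho_\cV(a)=0$. By Proposition \ref{prop:factor}(i), $a=M_1eM_2$ with $\hat e(Y)=0$. Then $\hat e$ vanishes at the $X_i$, and hence everywhere. So all matrix points annihilate $a$, and $a=0$. By Lemma \ref{lem:theta}, $\Theta$ is therefore injective.

\underline{\textbf{Polynomial moves:}}
Choose the $\xi_l$ in the form \eqref{eq:xi}, and let $b_1,\ldots,b_\beta$ be a basis of $\cB$. We repeat the $2\nu$ moves from the proof of Theorem \ref{thm:param}, starting from $Y\oplus Y$, with the following change. Before each move, replace the current homomorphism $X$ by $X\oplus Y$. Let $u$ have $u_l$ in block $p$, have $u_*$ in the new block, and vanish elsewhere. Let $w^0$ have $w_l$ in block $q$ and vanish elsewhere.

The new block of $G=\begin{bmatrix}X(b_1)u&\cdots&X(b_\beta)u\end{bmatrix}$ is constant and has independent columns. So there is a constant matrix $\Lambda$ with $\Lambda G=I_\beta$. The row $w=w^0(I-G\Lambda)$ is then polynomial, with $wG=0$ and $w(\ul0)=w^0$. We move along $(\delta_{j_l},u\zeta w)$.

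The outcome is a homomorphism $\Psi:\cA\to\KK^{s\times s}\otimes\KK\langle\ul z,\ul z'\rangle^{n\times n}$ with constant term $Y\otimes I_n$, where $n=2+2\nu$. Its linear part is supported on the first two block columns, and its upper left $2\times2$ corner is as in \eqref{eq:linear}. By Lemma \ref{lem:versal}, $\Psi=\Theta(\ul T)$, where the linear part of $T_l$ is
\[
T_l^{(1)}=\begin{bmatrix}C_l&0\\ *&0\end{bmatrix}.
\]

Let $a\ne0$, and let $f\ne0$ be the lowest homogeneous part of $\Theta(a)$. The part of $\Psi(a)$ of the same degree is $f(\ul T^{(1)})$. Its upper left corner is $f(\ul C)$, which is non-zero by Lemma \ref{lem:honest}. So $\Psi$ is injective. It remains to embed $\KK\langle\ul z,\ul z'\rangle$ into $\KK\langle z_1,z_2\rangle$, by sending the $i$-th variable to $z_1^iz_2$.
\end{proof}

\section{Rational Curves on a Fixed Level}\label{sec:levels}

We recall the maximal rationally connected fibration of Campana and of Koll\'ar, Miyaoka and Mori, see \cite[Section IV.5]{Ko}. A smooth projective variety in characteristic zero has a dense open subset with a proper morphism $\pi$ onto a variety $Q$, whose general fibres are rationally connected. Over an uncountable field, every rational curve that meets a very general fibre is contained in it. The variety $Q$ is a birational invariant, called the \textbf{maximal rationally connected quotient}.

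\begin{theorem}\label{thm:mrc}
Let $\cA$ be a finitely generated smooth algebra and $\beta=\dim\cB$. For every $n$, the maximal rationally connected quotient of every component of $\Rep_n(\cA)$ has dimension at most $d(\beta^2+2\beta)$.
\end{theorem}

\begin{proof}
We may assume that $\KK$ is algebraically closed and uncountable. Let $X\in\Rep_n(\cA)$ and $\cS=X(\cB)$. Suppose that a column $u$ and a row $w$ satisfy $w\cS u=0$. By Lemma \ref{lem:move}, $\Rep_n(\cA)$ contains the line through $X$ in the direction $\delta_j(\cdot)\sh(uw)$.

Let $U\subseteq\KK^{n\times n}$ be the span of all such matrices $uw$. Its annihilator under the trace pairing is
\[
\cT=\{T:Tu\in\cS u\text{ for all }u\}=\{T:wT\in w\cS\text{ for all }w\}.
\]
We claim that $\dim\cT\le\beta^2+2\beta$. Choose $u_0$ and $w_0$ for which $\cS u_0$ and $w_0\cS$ have maximal dimensions. Let $S_1u_0,\ldots,S_ku_0$ be a basis of $\cS u_0$, with $S_i\in\cS$.

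Let $T\in\cT$ with $Tu_0=0$, and let $u$ be arbitrary. For all but finitely many $t\in\KK$, the columns $S_i(u_0+tu)$ form a basis of $\cS(u_0+tu)$, and this space contains $tTu$. So the columns $Tu,S_1(u_0+tu),\ldots,S_k(u_0+tu)$ are dependent for almost all $t$, and hence for $t=0$. Thus the columns of $T$ lie in $\cS u_0$. Similarly, if $w_0T=0$, then the rows of $T$ lie in $w_0\cS$. So the map $\cT\to\cS u_0\times w_0\cS$, $T\mapsto(Tu_0,w_0T)$, has a kernel of dimension at most $\beta^2$. This proves the claim.

By \eqref{eq:der}, the map $(Z_1,\ldots,Z_d)\mapsto\sum\delta_j(\cdot)\sh Z_j$ is onto the tangent space at $X$. Hence the lines through $X$ span a subspace of codimension at most $d(\beta^2+2\beta)$.

Now take a smooth projective compactification of the component, and let $X$ be very general. Then $\pi$ is smooth at $X$ and contracts all these lines. So $\dim Q\le d(\beta^2+2\beta)$.
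\end{proof}

\begin{example}
Let $\KK=\Kb$, and let $\cA$ be the coordinate ring of a smooth affine curve $C$ whose completion has genus $g\ge1$. The joint spectrum of a representation is a divisor of degree $n$ on $C$. This gives a non-constant morphism from $\Rep_n(\cA)$ to the Jacobian, which is dominant for $n\ge g$ and contracts all rational curves.

Hence the bound in Theorem \ref{thm:mrc} has to depend on $\cA$, and here it is at least $g$. Moreover, no rational map from an affine space is dominant on any level $\Rep_n(\cA)$. So the density of $\Phi$ in Theorem \ref{thm:param}, which holds for all nc rational identities and all generic ranks, cannot be strengthened to Zariski density on a fixed level.
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} F. Albrecht, \emph{On projective modules over semi-hereditary rings}, Proc. Amer. Math. Soc. 12 (1961), 638--639.

\bibitem{Co95} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

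\bibitem{Co06} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{CB} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem{CBEG} W. Crawley-Boevey, P. Etingof and V. Ginzburg, \emph{Noncommutative geometry and quiver algebras}, Adv. Math. 209 (2007), 274--336.

\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem{DV} H. Derksen and J. Vol\v{c}i\v{c}, \emph{Invariants of finite groups acting on (free) skew fields}, arXiv:2512.03223.

\bibitem{KV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Noncommutative rational functions, their difference-differential calculus and realizations}, Multidimens. Syst. Signal Process. 23 (2012), 49--77.

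\bibitem{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999), 519--535.

\bibitem{KPPV} I. Klep, J. E. Pascoe, G. Podlogar and J. Vol\v{c}i\v{c}, \emph{Noncommutative rational functions invariant under the action of a finite solvable group}, arXiv:1909.08043.

\bibitem{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{KR} M. Kontsevich and A. Rosenberg, \emph{Noncommutative smooth spaces}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000, 85--108.

\bibitem{LB} L. Le Bruyn, \emph{Qurves and quivers}, J. Algebra 290 (2005), 447--472.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Geometry of Hecke cycles I}, C. P. Ramanujam: A Tribute, Springer, 1978, 291--345.

\bibitem{PV1} M. Porat and V. Vinnikov, \emph{Realizations of non-commutative rational functions around a matrix centre, I: synthesis, minimal realizations and evaluation on stably finite algebras}, arXiv:1905.11304.

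\bibitem{PV2} M. Porat and V. Vinnikov, \emph{Realizations of non-commutative rational functions around a matrix centre, II: the lost-abbey conditions}, arXiv preprint, 2020.

\bibitem{Sche} W. F. Schelter, \emph{Smooth algebras}, J. Algebra 103 (1986), 677--685.

\bibitem{Sc85} A. Schofield, \emph{Representations of Rings over Skew Fields}, Cambridge University Press, 1985.

\bibitem{Sc01} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001), 407--432.

\bibitem{St} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968), 312--334.

\bibitem{Sw} R. G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra 12 (1969), 585--610.

\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.

\end{thebibliography}

\end{document}
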